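\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{palatino}

\newtheorem{statement}{}[section]
\newenvironment{theorem}{\begin{statement}{\bf Theorem.}}{\end{statement}}
\newenvironment{lemma}{\begin{statement}{\bf Lemma.}}{\end{statement}}
\newenvironment{proposition}{\begin{statement}{\bf Proposition.}}{\end{statement}}
\newenvironment{corollary}{\begin{statement}{\bf Corollary.}}{\end{statement}}
\newenvironment{remark}{\begin{statement}{\bf Remark.}\rm}{\end{statement}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\upC}{\widetilde{C}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[Double zeros and the Brill-Noether locus $V^2$]{Double zeros of differentials and the Brill-Noether locus $V^2$ of a Prym variety}
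\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring proved that the Brill-Noether locus $V^2$ of an \'etale double cover of a
non-hyperelliptic curve of genus at least six is reduced and Cohen-Macaulay, and that it is
smooth in codimension one unless the curve is a plane quintic, trigonal or bielliptic.
We give a short proof, based on differentiating a holomorphic form with moving double zeros.
The hyperelliptic case is settled by an explicit parametrisation.
\end{abstract}

\maketitle

\section{Introduction}

An \'etale double cover $\pi\colon \upC \to C$ of a smooth curve of genus $g$ has a Prym variety
$(P,\Theta)$ of dimension $g-1$, and Welters \cite{Wel85} attached to it Brill-Noether loci $V^r$
of expected codimension $\binom{r+1}{2}$. The first of them is the theta divisor, whose
singularities were analysed by Mumford \cite{Mum74}. The next one is $V^2$. For $C$ not hyperelliptic,
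Casalaina-Martin, Lahoz and Viviani \cite{CMLV08} computed its dimension, and Lahoz and Naranjo
\cite{LN13} used it to recover the covering. The aim of this note is a simpler proof of the main theorem
of H\"oring's paper on $V^2$ \cite[Thm.1.1]{Hoe11}:

\begin{theorem} \label{main}
Let $\pi\colon \upC \to C$ be an \'etale double cover of a smooth curve of genus $g \geq 6$,
and assume that the principally polarised Prym variety $(P,\Theta)$ is irreducible.

a) If $C$ is hyperelliptic, then $V^2$ is irreducible and has dimension $g-3$.

b) If $C$ is not hyperelliptic, then the scheme\footnote{The scheme structure is the Pfaffian one of
\cite{dCP95}. Remark \ref{structures} compares it with the one of \cite{Wel85} and shows that the
theorem has to be read in this way.} $V^2$ is reduced and Cohen-Macaulay of dimension $g-4$.
If moreover $\dim V^2_{\sing} \geq g-5$, then $C$ is a plane quintic, trigonal or bielliptic.
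\end{theorem}

Reducedness and the Cohen-Macaulay property were also obtained in \cite[Lemma 4.1]{LN13}.

As in \cite{Mum74, CMLV08, Hoe11}, the problem in part b) is to count the \emph{exceptional}
line bundles $\pi^*M \otimes \sO_{\upC}(F)$, where $\dim |M| \geq 1$ and $F$ is an effective divisor.
In \cite{CMLV08, Hoe11} the parameters for $M$ and for $F$ are counted separately, by the
theorems of Martens and Clifford. The sum of these two bounds does not depend on $d=\deg M$.
So every degree is a borderline case, and \cite{Hoe11} deals with these cases by further applications
of Martens' theorem and by Mumford's refinement of it.

We count $M$ and $F$ together. They give rise to holomorphic forms on $C$ that vanish doubly on a
divisor $A \in |M|$. The derivative of a family of such forms still vanishes on $A$, and by
Riemann-Roch this leaves at most $g-1-d$ parameters (Lemma \ref{doublezeros}).
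All degrees $d \geq 5$ are thereby discarded at once, and the degrees three and four are elementary.

Consequently neither Martens' theorem nor Mumford's refinement is invoked. What remains of the latter
is its easy case of pencils of degree four, which we prove in Lemma \ref{pencils}. We also do without
Beauville's irreducibility theorem for special subvarieties \cite{Bea82}, used in \cite{Hoe11} to
bound $\dim V^r$, and without the theta-duality used there for part a). For part b) we need only
Riemann-Roch, Clifford's theorem and the basic properties of $V^r$ listed in
Section \ref{notation}. The case-by-case description of the components of $V^2$ in
\cite[Thm.1.2]{Hoe11} is a separate result, which we do not discuss.

\section{Notation} \label{notation}

We work over $\C$, and $C$ and $\upC$ are smooth, projective and connected. A set of negative
dimension is empty. As in \cite{ACGH85}, $C^{(d)}$ is the variety of effective divisors of degree $d$,
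and $W^r_d C$ is the locus of line bundles $M$ of degree $d$ with $\dim |M| \geq r$.
Clifford's theorem \cite[III.1]{ACGH85} will be used in the following form: on a non-hyperelliptic
curve of genus $g$,
\begin{equation} \label{clifford}
\dim |N| < \tfrac12 \deg N \qquad \text{whenever } 0 < \deg N < 2g-2.
\end{equation}

Let $\sigma$ be the covering involution of $\pi$ and $\Nm$ its norm map. The line bundles $L$
on $\upC$ with $\Nm L \simeq K_C$ and $h^0(L)$ odd form a translate $P^-$ of $P$ \cite{Mum74}.
For $r$ even we put
\[
V^r := \{ L \in P^- \ | \ h^0(L) \geq r+1 \}.
\]
We use the following standard facts, which hold for every \'etale double cover.

\smallskip
{\bf (A) Existence} \cite[Thm.1.4]{Ber87}. If $g-1 \geq \binom{r+1}{2}$, then $V^r$ is not empty.

\smallskip
{\bf (B) Local equations} \cite{Mum71, dCP95}. Let $L \in V^2$ and $n=h^0(L)$. On a neighbourhood of
$L$ in $P^-$, the cohomology of a Poincar\'e bundle is computed by a complex
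$\Phi\colon \sO^{\oplus n} \to \sO^{\oplus n}$, where $\Phi$ is a skew-symmetric matrix of functions
vanishing at $L$.\footnote{The references express $H^0$ as the intersection of two maximal isotropic
subbundles $\mathcal U, \mathcal W$ of an orthogonal bundle. To obtain $\Phi$, take a subbundle
$\mathcal U_0 \subset \mathcal U$ complementary at $L$ to $\mathcal U \cap \mathcal W$, and pass to
$\mathcal U_0^\perp/\mathcal U_0$. The two induced maximal isotropic subbundles have rank $n$ and
agree at $L$, so one is the graph of a skew-symmetric matrix over the other.}
The scheme $V^2$ is defined there by the Pfaffians of the principal submatrices of size $n-1$.
For $n=3$ these are the entries of $\Phi$. In a regular local ring such a Pfaffian ideal has height at
most three, and its quotient is Cohen-Macaulay if the height is three \cite{BE77, JP79}.

\smallskip
{\bf (C) Tangent spaces} \cite[Prop.1.9]{Wel85}. Near $L$, the scheme
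$\{\Phi=0\} = W^{n-1}_{2g-2}\upC \cap P^-$ is supported on the locus where $h^0=n$.
Its Zariski tangent space at $L$ has dimension $g-1-\rk \beta_L$, where
\[
\beta_L\colon \wedge^2 H^0(\upC,L) \to H^0(\upC,K_{\upC}), \qquad
s \wedge t \mapsto s \cdot \sigma^*t - t \cdot \sigma^*s .
\]

\section{The singular locus of $V^2$}

Throughout this section $C$ is not hyperelliptic and has genus $g \geq 6$. For $3 \leq d \leq g-1$
consider the closed set
\[
T_d := \{ (M,B) \in W^1_d C \times C^{(2g-2-2d)} \ | \ B \in |K_C \otimes M^{\otimes -2}| \}.
\]
The proof rests on the following estimate.

\begin{lemma} \label{doublezeros}
We have $\dim T_d \leq g-1-d$.
\end{lemma}

\begin{proof}
Let $T$ be an irreducible component of $T_d$, and let $r=\dim |M|$ for $(M,B) \in T$ general.
Over a dense open subset of $T$, the pairs $(A,B)$ with $A \in |M|$ form a $\PP^r$-bundle $Y$.
A divisor has only finitely many effective subdivisors, so
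\[
f\colon Y \to |K_C|, \qquad (A,B) \mapsto 2A+B
\]
has finite fibres. Hence at a general point $y=(A,B)$ the variety $Y$ is smooth and $df_y$ is injective.

Take a holomorphic arc $(A_t,B_t)$ in $Y$ through $y$, and lift its image under $f$ to an arc of non-zero
forms $\omega_t \in H^0(C,K_C)$. In a coordinate $z$ near a point of $A$ we have
$\omega_t = a_t(z)^2\, b_t(z)\, dz$, where $a_t$ is a local equation of $A_t$ and both $a$ and $b$ are
holomorphic in $(t,z)$. The derivative with respect to $t$ at $t=0$ is
\[
\dot\omega = a_0 \, (2 \dot a\, b_0 + a_0\, \dot b)\, dz,
\]
and this vanishes on $A$. So the image of $df_y$ lies in the subspace
$H^0(K_C(-A))/\C\omega_0$ of the tangent space $H^0(K_C)/\C\omega_0$ of $|K_C|$. By Riemann-Roch
\[
\dim T + r = \dim Y \leq h^0(K_C(-A))-1 = r+g-1-d. \qedhere
\]
\end{proof}

\begin{remark}
The computation of $\dot\omega$ is classical: it is the one behind Bertini's theorem and projective
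biduality. For the dimension theory of divisors with prescribed multiplicities in a linear series,
see \cite{Ung16}. We do not know of an earlier use of this computation to count exceptional line bundles.
\end{remark}

For pencils of degree three and four we need a classical lemma. The argument for b) is Mumford's
\cite[Appendix]{Mum74}, see also \cite[IV.5]{ACGH85}.

\begin{lemma} \label{pencils}
a) The set $W^1_3 C$ has at most one point.

b) If $W^1_4 C$ is infinite and $C$ is not trigonal, then $C$ is a plane quintic or bielliptic.
\end{lemma}

\begin{proof}
Let $d$ be the gonality of $C$; we may assume $d=3$ in a), and we have $d=4$ in b). Every element of
$W^1_d C$ is a base-point free pencil. If $M_0$ and $M$ are two distinct elements, the exact sequence
\[
0 \to M \otimes M_0^{-1} \to M^{\oplus 2} \to M \otimes M_0 \to 0
\]
gives $h^0(M \otimes M_0) \geq 4$. For $d=3$ this contradicts \eqref{clifford}, which proves a).

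Let $d=4$ and fix $M_0$. By Riemann-Roch $h^0(K_C \otimes M_0^{-1})=g-3$, and
$h^0(K_C \otimes M_0^{-1} \otimes M^{-1}) \geq g-5$ for all $M \neq M_0$ in $W^1_4 C$.
Put $N=K_C \otimes M_0^{-1}(-D)$ with $D$ a general effective divisor of degree $g-6$. Then
\[
h^0(N)=3 \qquad \text{and} \qquad h^0(N \otimes M^{-1}) \geq 1 \quad \text{for all } M \neq M_0.
\]
The moving part of $|N|$ defines a morphism $\varphi\colon C \to \Gamma \subset \PP^2$, of degree $k$
onto a curve of degree $m \geq 2$. A non-zero section of $N \otimes M^{-1}$ embeds $H^0(M)$ in $H^0(N)$.
So the map $C \to \PP^1$ defined by $M$ is $\varphi$ followed by the projection from a point
$z_M \in \PP^2$.

The point $z_M$ determines $M$, and $z_M \notin \Gamma$ forces $M \simeq \varphi^*\sO_\Gamma(1)$.
As there are infinitely many $M$, some $z_M$ is a smooth point of $\Gamma$, whence $4=k(m-1)$.
The curve $\Gamma$ is not rational, since otherwise every $M \neq M_0$ would be the pull-back of
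$\sO_{\PP^1}(4/k)$ from its normalisation. So either $k=2$ and $\Gamma$ is a smooth cubic, or $k=1$
and $\Gamma$ is a quintic, which is smooth because $g \geq 6$.
\end{proof}

Let $E \subset P^-$ be the set of exceptional line bundles, that is, of those of the form
$\pi^*M \otimes \sO_{\upC}(F)$ with $h^0(C,M) \geq 2$ and $F \geq 0$.

\begin{proposition} \label{exceptional}
The set $E$ is closed and $\dim E \leq g-5$. If equality holds, then $C$ is a plane quintic, trigonal
or bielliptic.
\end{proposition}

\begin{proof}
The line bundle $\pi^*M \otimes \sO_{\upC}(F)$ has norm $K_C$ if and only if
$(M,\Nm F) \in T_d$, where $d=\deg M$ satisfies $3 \leq d \leq g-1$. The norm map on effective
divisors is finite, so these pairs $(M,F)$ form a projective scheme finite over $\bigsqcup_d T_d$.
Thus $E$ is closed and $\dim E \leq \max_d \dim T_d$.

If $d \geq 5$, then $\dim T_d \leq g-6$ by Lemma \ref{doublezeros}.

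If $d=4$, then $\dim T_4 \leq g-5$ by the same lemma. The fibres $|K_C \otimes M^{\otimes -2}|$ of
$T_4 \to W^1_4 C$ have dimension at most $g-6$ by \eqref{clifford}. So $\dim T_4=g-5$ implies that
$W^1_4 C$ is infinite, and $C$ is of one of the three types by Lemma \ref{pencils} b).

If $d=3$, then $T_3$ is empty unless $C$ is trigonal. In that case it is a single linear system
$|K_C \otimes M^{\otimes -2}|$ by Lemma \ref{pencils} a), of dimension at most $g-5$ by \eqref{clifford}.
\end{proof}

Outside $E$ we use the argument with decomposable vectors, which goes back to \cite[p.345]{Mum74} and
appears in \cite{CMLV08} and \cite[Lemma 3.1]{Hoe11}. It takes care of $V^2$ and $V^4$ at the same time.

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Proposition \ref{hyperelliptic} below. We prove b).

Let $L \in V^2 \setminus E$ and $n=h^0(L)$. Suppose that $\beta_L(s \wedge t)=0$ with $s,t$ linearly
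independent. Then $t/s$ is $\sigma$-invariant, so it is the pull-back of a non-constant rational
function on $C$. The polar divisor $A$ of that function satisfies $h^0(\sO_C(A)) \geq 2$ and
$\pi^*A \leq \operatorname{div}(s)$, contrary to $L \notin E$. Thus $\ker \beta_L$ meets the cone of
decomposable vectors only at the origin. This cone has dimension $2n-3$, so $\rk \beta_L \geq 2n-3$,
and (C) gives
\begin{equation} \label{tangent}
\dim T_L \{\Phi=0\} \leq g+2-2n .
\end{equation}

For $n=3$ the scheme $\{\Phi=0\}$ is $V^2$, all of whose components have dimension at least $g-4$
by (B). So \eqref{tangent} shows that $V^2$ is smooth of dimension $g-4$ outside $E \cup V^4$.
Applied to each $n \geq 5$, the same inequality shows that $\dim (V^4 \setminus E) \leq g-8$.
By Proposition \ref{exceptional} we obtain
\[
\dim (E \cup V^4) \leq g-5,
\]
with equality only if $C$ is a plane quintic, trigonal or bielliptic.

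In particular no component of $V^2$ lies in $E \cup V^4$. Hence $V^2$, which is not empty by (A), has
pure dimension $g-4$ and is generically smooth. By (B) it is Cohen-Macaulay, so it has no embedded
points and is reduced. The last assertion follows from $V^2_{\sing} \subset E \cup V^4$.
\end{proof}

\begin{remark} \label{structures}
Following Welters, the papers \cite{Hoe11, LN13} introduce $V^2$ as the scheme-theoretic intersection
$V':=W^2_{2g-2}\upC \cap P^-$. In the notation of (B), its ideal $J$ is generated by the minors of
$\Phi$ of size $n-2$. So $V'$ and the Pfaffian scheme $V^2$ coincide outside $V^4$. The proof above
therefore gives the assertions on the dimension and on the singular locus for $V'$ too, and it shows that
$V' \setminus V^4$ is reduced and Cohen-Macaulay.

At a point $L \in V^4$, however, $V'$ is never reduced. Indeed the minors of size $n-2$ of the generic
skew-symmetric matrix belong to the ideal of its Pfaffians of size $n-1$ \cite[Cor.2.6]{BE77}, and for
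$n \geq 5$ their degree $n-2$ exceeds the degree $(n-1)/2$ of these Pfaffians. So if $I \neq 0$ is the ideal
of $V^2$ at $L$, then $J \subset \mathfrak m_L I \subsetneq I$ by Nakayama's lemma, while $I$ and $J$ have
the same radical. Since $V^4 \neq \emptyset$ for $g \geq 11$ by (A), the reducedness in
Theorem \ref{main} must refer to the Pfaffian structure.
\end{remark}

We recover the irreducibility statement \cite[Cor.3.6]{Hoe11}.

\begin{corollary}
If $C$ is not a plane quintic, trigonal or bielliptic, then $V^2$ is normal and irreducible.
\end{corollary}

\begin{proof}
It is normal by Theorem \ref{main} and Serre's criterion. It is also connected, as is every $V^r$ of
positive expected dimension \cite[Ex.6.2]{Deb00}.
\end{proof}

\section{Hyperelliptic curves}

Recall the description of linear systems on a hyperelliptic curve $X$ with hyperelliptic pencil $|G|$.
It follows from Riemann-Roch, because every effective canonical divisor is a sum of $g(X)-1$ members
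of $|G|$.
\begin{itemize}
\item[$(*)$] Let $F$ be an effective divisor containing no member of $|G|$, and let $k \geq 0$ satisfy
$k+\deg F \leq g(X)$. Then $h^0(G^{\otimes k}(F))=k+1$, and each divisor in $|G^{\otimes k}(F)|$ is the
sum of $F$ and $k$ members of $|G|$.
\end{itemize}

Now let $C$ be hyperelliptic of genus $g \geq 6$, with hyperelliptic pencil $|H|$, and suppose that
$(P,\Theta)$ is irreducible. By \cite[\S 7]{Mum74} the composition $\upC \to C \to \PP^1$ is Galois with group
$\{1,\sigma,\iota,\tau\} \simeq (\Z/2\Z)^2$, and $(P,\Theta)$ is the product of the polarised Jacobians of
$\upC/\iota$ and $\upC/\tau$. So one of these quotients, say $\upC/\iota$, is rational. Thus $\upC$ is a
hyperelliptic curve of genus $2g-1$, whose pencil $|G|$ consists of the divisors $x+\iota x$.
Both $\iota$ and $\tau$ lift the hyperelliptic involution of $C$, so the effective divisors on $\upC$ with
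norm in $|H|$ are exactly those of the form $x+\iota x$ or $x+\tau x$.

\begin{proposition} \label{hyperelliptic}
The set $V^2$ is the image of the morphism
\[
\psi\colon \upC^{\,g-3} \to \Pic^{2g-2}\upC, \qquad
(x_1,\dots,x_{g-3}) \mapsto G^{\otimes 2}\Big(\sum_i (x_i+\tau x_i)\Big),
\]
and $\psi$ is generically finite onto its image. In particular $V^2$ is irreducible of dimension $g-3$.
\end{proposition}

\begin{proof}
Every value of $\psi$ has norm $H^{\otimes (g-1)} \simeq K_C$. If the $x_i$ have free and pairwise distinct
orbits under the Galois group, then $\sum (x_i+\tau x_i)$ contains no member of $|G|$. By $(*)$ the
corresponding line bundle has $h^0=3$, and this divisor is its fixed part. So $\psi$ is generically finite
onto its image, and the image lies in the closed set $V^2$.

Conversely let $L \in V^2$. Write $L \simeq G^{\otimes k}(F)$ with $k \geq 0$ and $F$ effective,
containing no member of $|G|$. By $(*)$ we have $h^0(L)=k+1$, so $k$ is even and $k \geq 2$.
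The divisor $\Nm F$ belongs to $|H^{\otimes (g-1-k)}|$, so by $(*)$ on $C$ it is a sum of $g-1-k$ members
of $|H|$. As $F$ contains no divisor $x+\iota x$, it is a sum of $g-1-k$ divisors $x+\tau x$.
Finally, for any $x \in \upC$,
\[
(x+\tau x)+(\iota x+\tau\iota x) = (x+\iota x)+(\tau x+\iota\tau x) \in |G^{\otimes 2}|.
\]
Since $k$ is even, $G^{\otimes (k-2)}$ is therefore represented by a sum of $k-2$ divisors $x+\tau x$.
Altogether $L \otimes G^{\otimes -2}$ is represented by a sum of $g-3$ such divisors, so $L$ is in the
image of $\psi$.
\end{proof}

\end{document}
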